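# Finiteness of friezes under mutation, and Gauss composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the positive integral points of the upper cluster algebra of a connected quiver with at least three vertices form finitely many orbits under the cluster modular group if and only if the quiver is mutation-finite. We also determine exactly when the same holds for positive integral friezes. For the finite, affine and elliptic types $E$ we prove a Conway–Coxeter theorem: a frieze consists of three periodic infinite friezes of type $A$, joined by a Bhargava cube.

## 1. Introduction

Conway and Coxeter [CC] showed that friezes of type $A$ correspond to triangulations of a polygon. Baur, Faber, Gratz, Serhiyenko and Todorov [BFGST1] described how the frieze changes when the triangulation is mutated. Their description reaches every frieze because in type $A$ every frieze equals $1$ on some cluster. This fails in other types. We ask when all friezes of a given type are still generated, by mutation, from finitely many numerical seeds.

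Let $Q$ be a quiver without loops or 2-cycles. Let $\mathcal A\subseteq\mathcal U$ be its coefficient-free cluster algebra and upper cluster algebra over $\mathbb Z$.

- A *positive point* is a homomorphism $F:\mathcal U\to\mathbb R$ obtained by giving positive values to the variables of one cluster.
- It is a *frieze* if $F(\mathcal A)\subseteq\mathbb Z$, that is, if all cluster variables take positive integer values.
- It is a *$\mathcal U$-frieze* if $F(\mathcal U)\subseteq\mathbb Z$.

The *cluster modular group* $\Gamma$ consists of the automorphisms of $\mathcal A$ that send a seed to a seed with the same quiver. Two friezes lie in one $\Gamma$-orbit exactly when they take the same values on two seeds with isomorphic quivers.

### Previous results

- In finite type there are finitely many friezes (Gunawan–Muller [GM], Muller [M3]). Their enumeration was completed by Zhang [Z], by computer in types $E_7$ and $E_8$, after [CC, FP, BFGST2].
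- Felikson and Tumarkin [FT] classified friezes on surfaces with nonempty boundary. They proved that there are finitely many up to the mapping class group. This covers the affine types $\tilde A$ (see also [GS]) and $\tilde D$.
- De Saint Germain and Zhang [dSZ] proved orbit finiteness in affine rank two. They conjecture that it fails in indefinite rank two.

To my knowledge, orbit finiteness was open for $\tilde E_6,\tilde E_7,\tilde E_8$, for $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$, for $X_6$ and $X_7$, and for general closed surfaces.

### New results

**Theorem A.** *Let $Q$ be a connected quiver with at least three vertices.*

1. *The $\mathcal U$-friezes form finitely many $\Gamma$-orbits if and only if $Q$ is mutation-finite.*
2. *The friezes form finitely many $\Gamma$-orbits if and only if $Q$ is mutation-finite, is not of type $X_7$, and does not come from a closed surface with exactly one puncture.*

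The exceptions in (2) occur because friezes of those types can be rescaled.

Call a point of the affine cone over $\mathrm{Gr}(k,n)$ a *totally positive integral $SL_k$-frieze* if its Plücker coordinates are positive integers and the $n$ cyclically consecutive ones equal $1$. For $k=3$ these are the tame positive integral $SL_3$-friezes of width $n-4$.

**Corollary.** *(a) Every affine quiver has finitely many friezes up to Auslander–Reiten translation.*

*(b) For $2\le k\le n-2$, the totally positive integral $SL_k$-friezes form finitely many $\Gamma$-orbits if and only if $(k-2)(n-k-2)\le4$.*

Thus the infinitely many $SL_3$-friezes of width $5$ (see [MG]) come from finitely many, and this fails for every larger width.

The main tool is a structure theorem. For positive integers $\mathbf p=(p_1,p_2,p_3)$, let $T_{\mathbf p}$ have vertices $x$, $y$ and $t_{s,m}$, where $s=1,2,3$ and $2\le m\le p_s$. Its arrows are
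$$x\rightrightarrows y,\qquad y\to t_{s,p_s}\to x,\qquad t_{s,2}\to t_{s,3}\to\dots\to t_{s,p_s}.$$
These quivers have the following mutation types [DO, GK].

| $\mathbf p$ | type |
|---|---|
| $(1,p,q)$; $(2,2,r)$ | $\tilde A_{p,q}$; $\tilde D_{r+2}$ |
| $(2,3,3),(2,3,4),(2,3,5)$ | $\tilde E_6,\tilde E_7,\tilde E_8$ |
| $(3,3,3),(2,4,4),(2,3,6)$ | $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$ |

Deleting $x$ leaves a three-armed star $S_{\mathbf p}$. Every $ADE$ diagram is such a star.

An *infinite frieze of period $p$* is an array of integers $a(i,j)$, $i\le j$, positive for $i<j$, with $a(i,i)=0$, $a(i,i+1)=1$, $a(i+p,j+p)=a(i,j)$ and
$$a(i,j)\,a(i+1,j+1)-a(i+1,j)\,a(i,j+1)=1 .$$
Such arrays are described by triangulations of annuli [BPT]. The *quiddities* are the numbers $a(i-1,i+1)$, and the *growth coefficient* is $z=a(0,p+1)-a(1,p)$. We attach to $a$ the form
$$q_a=a(0,p)X^2+\big(a(0,p+1)+a(1,p)\big)XY+a(1,p+1)Y^2,$$
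of discriminant $z^2-4$.

A *cube* $C=(C_{ijk})_{i,j,k\in\{0,1\}}$ has three *determinant forms*. The first is $\det(XC_{0jk}+YC_{1jk})_{j,k}$, and the other two slice the cube in the other directions.

**Theorem B.** *For every $\mathbf p$, the friezes of $T_{\mathbf p}$ are in bijection with the quadruples $(a_1,a_2,a_3;C)$ in which*

- *$a_1,a_2,a_3$ are infinite friezes of periods $p_1,p_2,p_3$ with a common growth coefficient $z\ge3$;*
- *$C$ is a cube of positive integers with determinant forms $q_{a_1},q_{a_2},q_{a_3}$.*

*The corresponding frieze has the values*
$$t_{s,m}=a_s(0,m),\qquad x=C_{000},\qquad y=a_1(0,p_1)C_{100}-a_1(1,p_1)C_{000}.$$
*The friezes of the star $S_{\mathbf p}$ correspond to the quadruples with $C_{000}=1$.*

*If the forms $q_{a_s}$ are primitive, such a cube exists if and only if, under Gauss composition of proper equivalence classes,*
$$[q_{a_1}]\,[q_{a_2}]\,[q_{a_3}]=[-X^2+zXY-Y^2].$$

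**Example.** The quiddity cycles $(5,12)$, $(3,3,8)$ and $(2,3,3,2,4)$ all have $z=58$. Their forms have coefficients $(5,60,12)$, $(8,64,23)$ and $(21,84,44)$. These are the determinant forms of
$$C_{0jk}=\begin{pmatrix}1&2\\4&13\end{pmatrix},\qquad C_{1jk}=\begin{pmatrix}6&20\\45&152\end{pmatrix}.$$
This quadruple is the sporadic $E_8$ frieze with no entry $1$ displayed in [GM].

Related ideas appear elsewhere. Cubes with three Farey paths classify integer hypertilings in [KSSZ]. The shifts of Proposition 4 are the twists of [GK]. In affine type, equality of the growth coefficients is known [PS].

We do not list the orbits. We also do not treat non-skew-symmetric exchange matrices or wild quivers with two vertices.

## 2. Preliminaries

We often denote a cluster variable and its value by the same letter. If $Q$ is mutation-finite, then the friezes having a cluster with all values at most $B$ form finitely many orbits.

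**Lemma 1** ([BFZ], [M1, §§2–3], [M2]). *Let $\Sigma$ be a seed, and let $S$ be a set of its variables whose deletion leaves an acyclic quiver. Then every element of $\mathcal U$ is an integer polynomial in $S^{\pm1}$, the other variables of $\Sigma$, and their one-step mutations.*

The next lemma is a form of Fatou's lemma on integer recurrences.

**Lemma 2.** *Let $\varepsilon>1$, with $z=\varepsilon+\varepsilon^{-1}$ rational. Suppose that a finite real linear combination $x_n=\sum_{j\in\mathbb Z}c_j\varepsilon^{jn}$ is nonconstant and is an integer for all $n\in\mathbb Z$. Then $z$ is an integer and $z\ge3$.*

*Proof.* The shifts of $(x_n)$ generate a group of integer sequences satisfying a fixed linear recurrence. Taking initial terms embeds this group in some $\mathbb Z^N$. The shift is an automorphism of the group, and $\varepsilon^j$ is a root of its characteristic polynomial whenever $c_j\neq0$. Some such $j$ is nonzero, so $\varepsilon$ is an algebraic unit. Hence the rational number $z>2$ is an integer. ∎

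The following is Muller's argument [M3], with coefficients.

**Lemma 3.** *Suppose that deleting a set $S$ of variables from a seed $\Sigma$ leaves a Dynkin quiver. For each $B$, only finitely many friezes are at most $B$ on $S$.*

*Proof.* Freeze $S$. Mutate once at each remaining vertex, always at a source of the Dynkin quiver. This round of mutations restores the Dynkin quiver. A cluster algebra of finite type has finitely many seeds for any coefficients [FZ2], so some number $N$ of rounds returns to $\Sigma$.

All values are at least $1$. So each exchange at a vertex $i$ gives
$$x_ix_i'\le K\prod_{j\sim i}x_j,$$
where $j$ runs over the neighbours of $i$ in the Dynkin diagram and $K$ depends only on $\Sigma$ and $B$. Let $u_i$ be the sum of the logarithms of the $N$ values at $i$. Then $2u_i-\sum_{j\sim i}u_j\le N\log K$. The inverse Cartan matrix has nonnegative entries, so each $u_i$ is bounded. Hence so are its nonnegative summands. ∎

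## 3. Paths and cubes: proof of Theorem B

Fix $\varepsilon>1$, and put $z=\varepsilon+\varepsilon^{-1}$ and $\delta=\varepsilon-\varepsilon^{-1}$. For a sequence $v_i=(\alpha_i,\alpha_i')\in\mathbb R_{>0}^2$, $i\in\mathbb Z$, write
$$a(i,j)=[v_i,v_j]=\alpha_i'\alpha_j-\alpha_i\alpha_j' .$$
The sequence is a *path* of period $p$ and multiplier $\varepsilon$ if
$$a(i,i+1)=1,\qquad v_{i+p}=(\varepsilon\alpha_i,\varepsilon^{-1}\alpha_i').$$
For a path, $a(i,j)>0$ when $i<j$, and $a(0,p+1)-a(1,p)=z$. We also have
$$N(i):=a(i,i+p)=\delta\alpha_i\alpha_i',\qquad a(i,k)v_j=a(i,j)v_k+a(j,k)v_i.\tag{1}$$
In particular $v_{i-1}+v_{i+1}=a(i-1,i+1)v_i$. The form $q_a(X,Y)$ is $\delta\alpha\alpha'$, evaluated at $(\alpha,\alpha')=Xv_0+Yv_1$.

A *model* is a triple of paths $(v_{s,i})$ of periods $p_1,p_2,p_3$ with the same multiplier. For $L=(i_1,i_2,i_3)\in\mathbb Z^3$ put
$$\xi(L)=\sqrt\delta\prod_s\alpha_{s,i_s},\qquad \xi'(L)=\sqrt\delta\prod_s\alpha'_{s,i_s},\qquad f(L)=\xi(L)+\xi'(L).$$
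These depend only on the class of $L$ modulo the relations $p_1e_1=p_2e_2=p_3e_3$. We denote this common class by $c$. Adding $c$ to $L$ multiplies $\xi$ by $\varepsilon$ and $\xi'$ by $\varepsilon^{-1}$.

The function $f$ is linear in each of the three vectors. Expanding gives the following identities, together with their permuted versions:
$$f(L)f(L+e_2+e_3)-f(L+e_2)f(L+e_3)=N_1(i_1),\tag{2}$$
$$f(L)f(L+c+e_1)-f(L+e_1)f(L+c)=N_2(i_2)N_3(i_3),\tag{3}$$
$$zf(0)f(c)-f(0)^2-f(c)^2=\delta^2\xi(0)\xi'(0)=N_1(0)N_2(0)N_3(0).\tag{4}$$

A model defines a positive point of $T_{\mathbf p}$ by
$$x=f(0),\qquad y=f(c),\qquad t_{s,m}=a_s(0,m).$$
We put $t_{s,1}=1$ and $N_s=t_{s,p_s}$.

**Proposition 4.** *(a) Every positive point comes from a model, and it determines $\varepsilon$, $a_s$, $\xi$ and $\xi'$.*

*(b) For each $L$ there is a seed $\Sigma_L$ with quiver $T_{\mathbf p}$ whose values are $f(L)$, $f(L+c)$ and $a_s(i_s,i_s+m)$. So re-indexing the paths is induced by an element of $\Gamma$, which we call a shift.*

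*Proof.* (a) Define $\varepsilon>1$ by
$$z=\frac{x^2+y^2+N_1N_2N_3}{xy}>2 .$$
Solve $\xi+\xi'=x$ and $\varepsilon\xi+\varepsilon^{-1}\xi'=y$. Then $\delta^2\xi\xi'=N_1N_2N_3$, so $\xi$ and $\xi'$ are positive. Choose positive vectors $v_{s,0}$ with $\delta\alpha_{s,0}\alpha'_{s,0}=N_s$ and $\xi(0)=\xi$. Then $\xi'(0)=\xi'$.

On each arm, $v_0$ determines $v_p$. The conditions $[v_0,v_m]=t_m$ and $[v_m,v_{m+1}]=1$ have the unique solution
$$v_m=\frac{t_m}{t_p}\,v_p+t_m\Big(\sum_{i=m}^{p-1}\frac1{t_it_{i+1}}\Big)v_0\qquad(1\le m\le p),$$
which is positive. The only freedom was to rescale the paths by $(\lambda_s,\lambda_s^{-1})$ with $\lambda_1\lambda_2\lambda_3=1$. This changes none of the stated quantities.

(b) It suffices to treat $L=e_1$. Write $p=p_1$, $t_m=t_{1,m}$ and $f_m=f(me_1)$. Mutate at $t_p,t_{p-1},\dots,t_2$ in turn. When $t_m$ is mutated, its arrows come from $f_m$ and $t_{m-1}$ and go to $f_0$. By (1), it is replaced by
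$$(t_{m-1}f_m+f_0)/t_m=f_{m-1}.$$
Apart from the arrows inside the other two arms, the resulting quiver is
$$f_0\to f_1\to\dots\to f_p,\qquad f_0\to f_p,\qquad f_p\to N_s\to f_0\quad(s=2,3).$$
By (3), mutation at $f_0$ produces $f_{p+1}$. It gives the same quiver on $f_1,\dots,f_{p+1}$. This is what the first $p-1$ mutations produce from the re-indexed model. Undoing those mutations gives $\Sigma_{e_1}$. ∎

### From a frieze to a quadruple

For a frieze, every $f(L)$ is an integer by Proposition 4. Equation (4) and Lemma 2, applied to $f(nc)$, show that $z$ is an integer and $z\ge3$. The quiddities are values of cluster variables if $p_s\ge2$, and equal $z$ if $p_s=1$. Hence each $a_s$ is an infinite frieze.

Put $C_{ijk}=f(i,j,k)$. The computation giving (2) shows that the determinant forms of $C$ are $\delta\alpha_s\alpha_s'=q_{a_s}$. The formulas in Theorem B recover the frieze, so this map is injective.

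### From a quadruple to a model

Any infinite frieze can be written as $a(i,j)=\det(v_i,v_j)$, with $v_{i+p}=Mv_i$ for some $M\in SL_2(\mathbb R)$ of trace $z$. Since $z>2$, we can choose coordinates in which $M=\mathrm{diag}(\varepsilon,\varepsilon^{-1})$ and $\det=[\ ,\ ]$. Positivity of $a(i,i+p)$ gives $\alpha_i\alpha_i'>0$. Positivity of $a(0,i+np)$ for large $n$ gives $\alpha_0'\alpha_i>0$. Up to a global sign, $(v_i)$ is therefore a path.

Now let $C$ be any real cube with determinant forms $q_{a_s}$. View it as a trilinear form, written in the bases $v_{s,0},v_{s,1}$, and write $C=\alpha_1B+\alpha_1'B'$. Its first determinant form is $\delta\alpha_1\alpha_1'$. So the bilinear forms $B$ and $B'$ are singular, while $B+B'$ is not. Hence
$$C=\kappa\,\alpha_1\varphi\psi+\kappa'\alpha_1'\varphi'\psi',$$
where $\varphi,\varphi'$ are independent linear forms in the second vector, and $\psi,\psi'$ are independent linear forms in the third.

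The second determinant form is a nonzero multiple of $\varphi\varphi'$. We may therefore take $(\varphi,\varphi')$ to be a permutation of $(\alpha_2,\alpha_2')$, of sign $\sigma$. Likewise $(\psi,\psi')$ is a permutation of $(\alpha_3,\alpha_3')$, of sign $\tau$. Comparing the three determinant forms gives
$$\kappa\kappa'\sigma\tau=\kappa\kappa'\tau=\kappa\kappa'\sigma=\delta .$$
Thus $\sigma=\tau=1$ and $\kappa\kappa'=\delta$. In particular, either $C$ or $-C$ has all entries positive.

If $C$ is positive, rescale the first path so that $\kappa=\kappa'=\sqrt\delta$. This gives a model with $C_{ijk}=f(i,j,k)$. If $C$ is also integral, then so is every $f(L)$, because $v_{s,i}\in\mathbb Zv_{s,0}+\mathbb Zv_{s,1}$.

### Integrality of all cluster variables

Fix a prime $\ell$. We show that the positive point of this model maps $\mathcal U$ into $\mathbb Z_{(\ell)}$.

*Case 1: some $f(L)$ is prime to $\ell$.* After a shift, $L=0$. Deleting $x$ leaves a tree. The one-step mutations at its vertices have the integer values $f(-c)$, $f(c-e_s)$ and $a_s(m-1,m+1)$. Lemma 1 applies.

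*Case 2: $\ell$ divides every $f(L)$.* By (2), $\ell$ divides each $N_s$, so $p_s\ge2$. By the frieze rule, $u_s=a_s(0,p_s-1)$ is prime to $\ell$.

Mutate at $N_1,N_2,N_3$. The new variables are $g_s=f(c-e_s)$, with $N_sg_s=u_sy+x$. Then mutate at $y$, obtaining $E=(g_1g_2g_3+x)/y$. The arrows outside the remaining parts of the arms are
$$x\to E,\qquad E\to g_s\to u_s\to x,$$
where $u_s=1$ is omitted if $p_s=2$. Deleting the $u_s$ leaves an acyclic quiver. By Lemma 1, it remains to check that $E$ and the mutations at $g_s$ and $x$ are integers.

Put $h_1=f(c-e_2-e_3)$, and define $h_2,h_3$ similarly. Identity (2) gives $g_2g_3=yh_1-N_1$, and so $E=g_sh_s-u_s$. Thus $E$ is an integer, and the mutation at $g_s$ is $h_s$.

For the mutation at $x$, put
$$b_s=\delta\alpha_{s,-1}\alpha'_{s,0}=u_s+\varepsilon^{-1},\qquad b_s'=\delta\alpha'_{s,-1}\alpha_{s,0}=u_s+\varepsilon .$$
In $xf(2c-e_1-e_2-e_3)-g_1h_1$, the terms of type $\xi\xi$ and $\xi'\xi'$ cancel. The mixed terms give
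$$\delta^{-2}\big(\varepsilon^2b_1b_2b_3+\varepsilon^{-2}b_1'b_2'b_3'-b_1b_2'b_3'-b_1'b_2b_3\big)=u_1u_2u_3-u_1 .$$
So the mutation at $x$ is the integer $(E+u_1u_2u_3)/x=f(2c-e_1-e_2-e_3)$. This proves the bijection.

### The remaining assertions

A frieze of $T_{\mathbf p}$ with $x=1$ restricts to a frieze of $S_{\mathbf p}$. Conversely, Lemma 1 with $S=\{x\}$ shows that every frieze of $S_{\mathbf p}$ extends by $x=1$.

Bhargava [Bh, Theorem 1] attaches to a cube the forms $-q_s(X,-Y)$, where the $q_s$ are our determinant forms. He proves that three primitive forms of the same nonzero discriminant arise from an integral cube if and only if their composition is the principal class. Let $J$ be the class of forms representing $-1$. Then $[-q(X,-Y)]=J[q]$ and $J^2=1$. So his condition reads $\prod_s[q_{a_s}]=J$. We showed above that $C$ or $-C$ is then positive. Theorem B follows. ∎

## 4. Finiteness in affine and elliptic type

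Put $\chi=1/p_1+1/p_2+1/p_3-1$. We prove that $T_{\mathbf p}$ has finitely many orbits of friezes when $\chi\ge0$. The key estimate is independent of $z$.

**Lemma 5.** *A path of period $p$ with integer quiddities satisfies $\alpha_i'\alpha_j\le4^p$ whenever $|i-j|\le1$.*

*Proof.* Here $z\ge3$, so $\varepsilon>2$. We use induction on $p$.

If some quiddity is $1$, then $p\ge2$ and $v_i=v_{i-1}+v_{i+1}$ for some $i$. Deleting all $v_{i+np}$ leaves a path of period $p-1$ with integer quiddities. Reinserting them multiplies the bound by at most $4$.

Otherwise all quiddities are at least $2$, so $\alpha$ and $\alpha'$ are convex. They tend to $0$ at $-\infty$ and $+\infty$ respectively. Thus $\alpha$ increases and $\alpha'$ decreases, and it suffices to bound $\alpha_i'\alpha_{i+1}$. By convexity,
$$1\ge\alpha_i'(\alpha_{i+1}-\alpha_i)\ge\alpha_i'\,\frac{\alpha_{i+1}-\alpha_{i+1-p}}p\ge\frac{\alpha_i'\alpha_{i+1}}{2p}.$$
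Finally, $2p\le4^p$. ∎

Put $K=4^{p_1+p_2+p_3}$, $\theta=e_1+e_2+e_3-c$ and $\rho=\xi/\xi'$. Since $\delta<\varepsilon$, Lemma 5 gives, for every frieze and every $L$,
$$\xi'(L)\,\xi(L+\theta)\le K.\tag{5}$$
Consequently,
$$\rho(L)\le1\le\rho(L+\theta)\quad\Longrightarrow\quad f(L)\le f(L)f(L+\theta)\le4K.\tag{6}$$

### The affine case $\chi>0$

For $P=p_1p_2p_3$ we have $P\theta=P\chi\,c$. So $\rho(n\theta)$ tends to $0$ as $n\to-\infty$ and to $\infty$ as $n\to+\infty$. By (6), some $f(n\theta)$ is at most $4K$. After a shift, $x\le4K$. The star $S_{\mathbf p}$ is Dynkin, so Lemma 3 gives finiteness.

### The elliptic case $\chi=0$

Now $\mathbf p$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Write $p=p_3$. The class $\theta$ has order $p$.

**Lemma 6.** *The friezes with $z\le B$ lie in finitely many orbits.*

*Proof.* We have $\alpha_i\alpha_i'=N(i)/\delta\ge1/\delta$. Therefore
$$a_s(0,m)\le\alpha_0'\alpha_m=\frac{\prod_{i=0}^{m-1}\alpha_i'\alpha_{i+1}}{\prod_{i=1}^{m-1}\alpha_i\alpha_i'}\le K^m\delta^{m-1}.$$
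Also $\xi(0)\xi'(0)\le\delta K$. A shift by a multiple of $c$ gives $1\le\rho(0)<\varepsilon^2$. Then $x$ and $y$ are bounded too. ∎

**Lemma 7.** *The friezes for which some quiddity $a_3(k-1,k+1)$ is at most $B$ lie in finitely many orbits.*

*Proof.* List the integers not congruent to $k$ modulo $p$ in increasing order as $(k_n)_{n\in\mathbb Z}$. Put $L_n=(n,n,k_n)-nc$. Since $\alpha_{3,k+1}\le B\alpha_{3,k}$, Lemma 5 gives
$$\xi'(L_n)\,\xi(L_{n+1})\le BK .$$
For $P=p_1p_2(p-1)$,
$$L_{n+P}-L_n=P\Big(\frac1{p_1}+\frac1{p_2}+\frac1{p-1}-1\Big)c$$
is a positive multiple of $c$. As in the affine case, some $f(L_n)$ is at most $4BK$.

Shift this $L_n$ to $0$. Then $x\le4BK$, and we may take $1\le k\le p-1$. The bounded quiddity is $t_{3,2}$ if $k=1$, and is the mutation of $t_{3,k}$ otherwise. In the corresponding seed, deleting this variable and $x$ leaves the Dynkin star $S_{(p_1,p_2,p-1)}$. Apply Lemma 3. ∎

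We need one automorphism that is not a shift.

**Lemma 8.** *There is $\phi\in\Gamma$ such that, for every positive point $F$, the $p$ quiddities of the third path of $F\circ\phi$ are, in some order, the numbers $f(n\theta)$, $n\in\mathbb Z/p$, of $F$.*

*Proof.* Let $\mathbb X$ be the weighted projective line of type $\mathbf p$. We use three published facts.

- The line bundles on $\mathbb X$ are the $\mathcal O(L)$. They are stable, and the Auslander–Reiten translation $\tau$ is the twist by $-\theta$ [GL].
- A cluster character $M\mapsto X_M$ identifies indecomposable rigid sheaves with cluster variables, and tilting sheaves with seeds, compatibly with mutation. The quiver of a seed is that of the endomorphism algebra in the cluster category [BG, Theorem 1.1 and §3].
- Some autoequivalence $\Phi$ of $D^b(\mathrm{coh}\,\mathbb X)$ carries the sheaves of finite length onto the semistable sheaves of slope $0$ [LM].

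The initial seed corresponds to the tilting sheaf with summands $\mathcal O$, $\mathcal O(c)$ and
$$M_{s,m}=\mathcal O(me_s)/\mathcal O(e_s)\qquad(2\le m\le p_s).$$
Indeed, its endomorphism algebra has arrows $\mathcal O\rightrightarrows\mathcal O(c)\to M_{s,p_s}$ and $M_{s,m-1}\to M_{s,m}$. It has one relation from $\mathcal O$ to each $M_{s,p_s}$, and these give the remaining arrows of $T_{\mathbf p}$.

By Serre duality, $\mathrm{Ext}^1(M_{s,m},\mathcal O(L))\ne0$ exactly when $i_s\in\{1,\dots,m-1\}$ modulo $p_s$. So the mutations in Proposition 4(b) replace $M_{1,m}$ by $\mathcal O((m-1)e_1)$, and then $\mathcal O$ by $\mathcal O(c+e_1)$. It follows that $\Sigma_L$ corresponds to the twist of the initial tilting sheaf by $L$. Thus $F(X_{\mathcal O(L)})=f(L)$, and the quiddities of the $s$-th path are the values at the simple sheaves over the $s$-th weighted point.

The stable sheaf $\mathcal O$ is the image under $\Phi$ of a simple sheaf of $\tau$-period $p$. After permuting arms of equal length, this simple sheaf lies over the third point. Then $\Phi$ sends the simple sheaves over that point to the $\mathcal O(n\theta)$. Since $\Phi$ induces an autoequivalence of the cluster category, $\phi(X_M)=X_{\Phi M}$ defines the required element of $\Gamma$. ∎

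We now descend. Choose a frieze $F$ whose integer $z$ is minimal in its orbit. Put
$$\Pi=\prod_{n=0}^{p-1}\xi(n\theta),\qquad \Pi'=\prod_{n=0}^{p-1}\xi'(n\theta).$$
By (5) and $p\theta=0$, we have $\Pi\Pi'\le K^p$. The shift by $e_3$ preserves $z$, multiplies $\Pi$ by $\varepsilon$, and divides $\Pi'$ by $\varepsilon$. So we may assume $\varepsilon^{-1}\le\Pi/\Pi'\le\varepsilon$. Then
$$\max(\Pi,\Pi')\le(K^pz)^{1/2}.$$

*Suppose that the numbers $\rho(n\theta)$ are all at least $1$, or all at most $1$.* A growth coefficient is at most $a(0,p+1)$, which is at most the product of the $p$ quiddities. Minimality and Lemma 8 give
$$z\le z(F\circ\phi)\le\prod_{n=0}^{p-1}f(n\theta)\le2^p(K^pz)^{1/2}.$$
Hence $z\le(4K)^p$, and Lemma 6 applies.

*Otherwise,* periodicity gives an $n$ with $\rho(n\theta)\le1\le\rho((n+1)\theta)$. By (6) and Lemma 8, the third path of $F\circ\phi$ has a quiddity at most $4K$. Lemma 7 applies.

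This proves finiteness in the elliptic case.

## 5. Closed surfaces

Let $Q$ come from a closed punctured surface. We use the following facts [Pe, FST, FoT].

- Positive points are complete finite-area hyperbolic structures with a horocycle at each puncture. Let $h_P$ be the length of the horocycle at $P$.
- Cluster variables are the lambda lengths of tagged arcs. If there is only one puncture, only plain arcs occur.
- Notching an end at $P$ multiplies the lambda length by $h_P$.
- Lifted horocycles correspond to vectors in $\mathbb R^2/\pm1$, and lambda lengths are absolute values of determinants.

Fix an ideal triangulation $T$ without self-folded triangles, and let $F$ be a frieze. We can choose the vectors of one lifted triangle to be rational. Passing from triangle to triangle shows that all the vectors are rational. So the holonomy lies in $PSL_2(\mathbb Q)$.

**There are no short geodesics.** Consider a simple closed geodesic, with trace $z=\varepsilon+\varepsilon^{-1}$ and Dehn twist $D$. Some arc $\gamma\in T$ crosses it. Let $v,v'$ be the end vectors of a lift of $\gamma$. Then
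$$\lambda(D^n\gamma)=\big|\det(v,\,g_1^n\cdots g_r^nv')\big|,$$
where each crossing contributes a matrix $g_i$ with eigenvalues $\varepsilon^{\pm1}$. The determinant is an integer for all $n$, and is a linear combination of the $\varepsilon^{jn}$. It is unbounded, because only finitely many arcs have lambda length below a given bound. By Lemma 2, $z\ge3$.

By the Mumford–Bers compactness theorem [Mu, Be], hyperbolic structures whose simple closed geodesics have lengths bounded below lie in a compact subset of moduli space. After applying a mapping class, $F$ therefore lies over a fixed compact subset of Teichmüller space.

For $\gamma\in T$ with ends $P$ and $R$, the lambda length measured with horocycles of length $1$ is
$$\hat\lambda(\gamma)=\sqrt{h_Ph_R}\,\lambda(\gamma).$$
This is a continuous function on Teichmüller space, so it is bounded independently of $F$.

**At least two punctures.** The doubly notched arc has the value $h_Ph_R\lambda(\gamma)\ge1$. Hence $\lambda(\gamma)\le\hat\lambda(\gamma)^2$ is bounded. The friezes form finitely many orbits.

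**One puncture.** In any triangulation, the horocycle length $h$ is the sum over all corners of $\lambda_3/(\lambda_1\lambda_2)$, where $\lambda_3$ belongs to the side opposite the corner. So $h\in\mathcal U$. For a $\mathcal U$-frieze we get $h\ge1$, and $\lambda(\gamma)\le\hat\lambda(\gamma)$ is bounded. The $\mathcal U$-friezes form finitely many orbits.

## 6. The types $X_6$ and $X_7$

### Seeds

There are two kinds of seeds of $X_7$. Each has a centre and three ordered pairs, and the pairs can be permuted.

- A seed of the *first kind*, $[w;y_1,z_1;y_2,z_2;y_3,z_3]$, has arrows $w\to y_i\rightrightarrows z_i\to w$.
- A seed of the *second kind*, $(v;y_1,z_1;y_2,z_2;y_3,z_3)$, has arrows $y_i\to v\to z_i$, $y_i\to z_i$, and $z_j\to y_i$ for $j\ne i$.

Mutation at the centre exchanges the two kinds, with $wv=y_1y_2y_3+z_1z_2z_3$. In the first kind, mutation at $y_i$ replaces its pair by $(z_i,y_i')$, where $y_iy_i'=z_i^2+w$. Mutation at $z_i$ is the inverse move. In the second kind,
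$$\mu_{y_1}\text{ gives }(z_1;\,v,y_1';\,z_2,y_3;\,z_3,y_2),\qquad y_1y_1'=z_2z_3+vz_1,$$
$$\mu_{z_1}\text{ gives }(y_1;\,z_1',v;\,z_2,y_3;\,z_3,y_2),\qquad z_1z_1'=y_2y_3+vy_1.$$
So the algebra is graded: centres of the first kind have degree $2$, and all other cluster variables have degree $1$.

**Lemma 9.** *From a seed of the first kind, eight mutations avoiding $y_3$ and $z_3$ lead to a seed of the first kind containing the reversed pair $(z_3,y_3)$.*

*Proof.* Mutate at $w$, and then at $y_1,z_2,z_1$. The last three seeds are
$$(z_1;v,y_1';z_2,y_3;z_3,y_2),\quad (y_3;z_1,z_2';y_1',z_3;y_2,v),\quad (z_2';y_3,z_1';z_3,y_2;v,y_1').$$
Exchanging the first two pairs is an automorphism of the last quiver, and it swaps $y_3$ and $z_3$. Apply it, and then run the four mutations backwards. ∎

In a seed of the first kind, put
$$G_i=\frac{y_i^2+z_i^2+w}{y_iz_i},\qquad W=\frac{G_1^2+G_2^2+G_3^2+G_1G_2G_3-4}{w}.$$
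These are Markov-type invariants of the kind studied in [K].

**Lemma 10.** *The functions $G_i$ and $W$ lie in $\mathcal U(X_7)$.*

*Proof.* In every seed the exchange binomials are pairwise coprime. By [BFZ, Corollary 1.7], it suffices to check the Laurent property in the given seed and its seven neighbours. Mutation within a pair preserves the formulas, and $G_i$ is a polynomial in $w$. This leaves $W$ after mutation at $w$.

Put $r_i=y_i/z_i$. At $w=0$ we have $G_i=r_i+r_i^{-1}$, and the numerator of $W$ then vanishes when $r_1r_2r_3=-1$. So the numerator lies in the ideal $(w,1+r_1r_2r_3)$ of $\mathbb Z[w,y_i^{\pm1},z_i^{\pm1}]$. Finally, $(1+r_1r_2r_3)/w=v/(z_1z_2z_3)$. ∎

### Reduction

We treat two cases together.

- For $X_7$, let $F$ be a $\mathcal U$-frieze, and call every seed *admissible*.
- The quiver $X_6$ is obtained by deleting $e_0=z_3$ from a seed of the first kind. Regard a frieze $F$ of $X_6$ as a positive point of $X_7$ with $e_0=1$. Call a seed *admissible* if it is reached without mutating $e_0$.

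The algebra of $X_6$ is locally acyclic, so it equals its upper cluster algebra [M1, M2]. Setting $e_0=1$ maps $\mathcal U(X_7)$ into $\mathcal U(X_6)$. In both cases, therefore, $G_i\ge3$ and $W\ge1$ are integers.

Every admissible seed of the first kind can be *reduced*, by admissible mutations within its pairs, so that
$$y_i,z_i\le\sqrt{2w},\qquad\text{and hence}\qquad v\le6\sqrt w.\tag{7}$$
For a pair $\{u,e_0\}$ this follows from $uu'=w+1$. For any other pair, minimize the sum of its values $m\le M$. Mutating $M$ gives $Gm-M\ge M$. Hence
$$w=M(Gm-M)-m^2\ge(G-2)m^2\ge m^2,\qquad M^2\le w+m^2\le2w.$$

Let $H(F)$ be the minimum, over admissible seeds of the second kind, of the largest value in the seed. We must show that $H$ is bounded. Suppose instead that $H(F_n)\to\infty$.

Fix a nonprincipal ultrafilter on the indices $n$. All limits and inequalities below are taken along it. From now on, a *seed* means a sequence of admissible seeds of one kind, one for each $n$. For a variable $u=(u_n)$ put
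$$\nu(u)=\lim\frac{\log F_n(u_n)}{\log H(F_n)} .$$
Where it is finite, $\nu$ turns products into sums, and sums of positive terms into maxima.

Every seed of the second kind has a variable with $\nu\ge1$. By (7), every centre $w$ of the first kind has $\nu(w)\ge2$. Call a seed of the second kind *low* if $\nu\le1$ on it. Low seeds exist by the definition of $H$. Call a variable of degree one *big* if $\nu=1$. The variable $e_0$ is not big, so mutations at big variables are admissible.

**Step 1. Every low seed has at least six big variables.**

Take a low seed with the fewest big variables. It has at least one. If $y_1$ is big, then mutation at $y_1$ gives a low seed, so $y_1'$ must be big. By the exchange relations, for $\{i,j,k\}=\{1,2,3\}$:

- if $y_i$ is big, then $z_j,z_k$ are big or $v,z_i$ are big;
- if $z_i$ is big, then $y_j,y_k$ are big or $v,y_i$ are big.

If $v$ is not big, these implications make all six other variables big. If $v$ is big, then $\nu(w)\ge2$ forces all the $y_i$ or all the $z_i$ to be big. Say the $y_i$ are. If some $z_i$ is not big, the first implication makes the other two big.

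**Step 2. A minimal centre.**

Some low seed has a big centre: if the centre is not big, mutate at $y_1$. By Step 1, the adjacent seed of the first kind has $\nu(w)=2$.

Now choose, for each $n$, a reduced admissible seed of the first kind with $F_n(w)$ as small as possible. Then $\nu(w)=2$. By (7) and Step 1, at most one of the $y_i,z_i$ is not big.

If all six were big, we would have $\nu(G_i)=0$ for all $i$, and hence $W\to0$. This contradicts $W\ge1$. So exactly one of them, $e$, has $\nu(e)<1$. For $X_6$ it is $e_0$.

Say $e$ lies in the third pair, with partner $u$. The mutation $u'=(e^2+w)/u$ is also big. Exchanging $u$ and $u'$ does not change $w$, so we may assume $u\le u'$.

**Step 3. We have $w\ge2u^2$.**

Since $G_3=(u+u')/e$,
$$We^2=\frac{(u+u')^2+G_1G_2\,e(u+u')+(G_1^2+G_2^2-4)e^2}{uu'-e^2}.$$
This is an integer greater than $4$, so it is at least $5$. Since $\nu(G_1)=\nu(G_2)=0$ and $\nu(e)<1$, it equals
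$$(1+o(1))\,(2+u/u'+u'/u).$$
Hence $u'/u\ge5/2$, and $w=(1-o(1))uu'\ge2u^2$.

**Step 4. The contradiction.**

Apply the eight mutations of Lemma 9, and let $\tilde w$ be the new centre. They avoid $e$ and $u$, so they are admissible.

Each exchange relation is homogeneous, and $e$ occurs in at most one of its two monomials. By induction along the sequence, every variable other than $e$ has $\nu$ equal to its degree. So an exchange monomial $M_1$ containing $e$ is $o(1)$ times the other monomial $M_0$.

Let $\hat y_e=\prod_{a\to e}a\big/\prod_{e\to a}a$. A mutation at a vertex joined to $e$ by $b$ arrows multiplies $\hat y_e$ by $(1+M_1/M_0)^{\pm b}$ [FZ4, Proposition 3.9]. So the eight mutations change $\hat y_e$ by a factor $1+o(1)$.

In a seed of the first kind, $\hat y_e$ equals $u^2/w$ if the pair is $(u,e)$, and $w/u^2$ if the pair is $(e,u)$. The pair has been reversed, so
$$\tilde w=(1+o(1))\,\frac{u^4}{w}\le\Big(\frac14+o(1)\Big)w .$$
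This contradicts the minimality of $w$.

Hence $H$ is bounded. The friezes of $X_6$ and the $\mathcal U$-friezes of $X_7$ form finitely many orbits.

## 7. Proofs of Theorem A and the Corollary

**Finiteness.** By Felikson, Shapiro and Tumarkin [FeST], a connected mutation-finite quiver with at least three vertices either comes from a marked surface or has one of eleven exceptional types. The cases are covered as follows.

| type | finiteness |
|---|---|
| surfaces with nonempty boundary | [FT, Corollary 4.15] |
| closed surfaces | §5 |
| $E_6,E_7,E_8$ | [GM], or Lemma 3 |
| $\tilde E_n$ and $E_n^{(1,1)}$, $n=6,7,8$ | §4 |
| $X_6,X_7$ | §6 |

For $X_7$ and once-punctured closed surfaces, this gives finiteness for $\mathcal U$-friezes. In every other case it gives finiteness for all friezes, and hence also for $\mathcal U$-friezes.

**The exceptions.** For $X_7$ and for once-punctured closed surfaces, $\mathcal A$ has a grading in which every cluster variable has positive degree. If $F$ is a frieze and $k$ is a positive integer, then $u\mapsto k^{\deg u}F(u)$ is a frieze whose least value on cluster variables is at least $k$. This least value is constant on orbits. So there are infinitely many orbits.

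**Mutation-infinite quivers.** Setting a cluster equal to $1$ defines a $\mathcal U$-frieze. By Laurent positivity, every cluster variable outside that cluster takes a value at least $2$ [LS], [GM, §2]. So the frieze determines the cluster, and the cluster determines its quiver [GSV]. Non-isomorphic quivers in the mutation class therefore give different orbits. This proves Theorem A. ∎

**Proof of the Corollary.** (a) Every affine quiver is mutation equivalent to some $T_{\mathbf p}$ with $\chi>0$, so §4 applies. In affine type, the Auslander–Reiten translation generates a subgroup of finite index in $\Gamma$ [ASS].

(b) By Scott [S], the Plücker ring is a cluster algebra. The consecutive minors are frozen, the other minors are cluster variables, and some cluster consists of minors. Each cluster variable is thus both a polynomial in the matrix entries and an integer Laurent polynomial in minors. By Gauss's lemma, it is an integer polynomial in the matrix entries.

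An integral Plücker vector with a coordinate equal to $1$ comes from an integer matrix. So the totally positive integral $SL_k$-friezes are exactly the friezes of the mutable part of Scott's quiver. That quiver is mutation-finite if and only if $(k-2)(n-k-2)\le4$ [FST, §12]. It then has finite type, type $E_7^{(1,1)}$ or type $E_8^{(1,1)}$. Apply Theorem A, or [CC] when the rank is at most two. ∎
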